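\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{Claim}{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\rC}{\overleftarrow{C}}

\begin{document}

\title{A short proof of the Ozeki--Yamashita degree sum condition
for Hamiltonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In [Electron.~J.~Combin.~26(4) (2019), \#P4.53],
Chiba, Furuya, Ozeki, Tsugaki and Yamashita proved the following
conjecture of Ozeki and Yamashita:
a $k$-connected graph of order $n\ge 3$, connectivity $\kappa$ and
independence number $\alpha$ is Hamiltonian whenever every $k+1$
independent vertices have degree sum at least $n+\kappa+(k-2)(\alpha-1)$.
We give a short, self-contained proof for all $k\ge 1$.
In place of a longest cycle, we use a cycle with inclusion-maximal
vertex set, chosen so that a component outside it has as many
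neighbors on it as possible.
\end{abstract}

\section{Introduction}

\subsection{Degree sum conditions involving the connectivity}

All graphs in this paper are finite and simple.
For a graph $G$, we write $n$, $\kappa$ and $\alpha$ for its order,
connectivity and independence number, and $N(x)$ and $d(x)$ for the
neighborhood and the degree of a vertex $x$.
The least degree sum of an independent set of $t$ vertices is denoted by
$\sigma_t$, with the convention that $\sigma_t=+\infty$ when $\alpha<t$.
We call $G$ \textit{Hamiltonian} if some cycle passes through all of its
vertices.

The following sufficient conditions form the background of our subject.

\begin{thm}\label{known}
Each of the following conditions forces a graph $G$ with $n\ge 3$ to be
Hamiltonian.
\begin{enumerate}[{\upshape (i)}]
\item {\upshape (Ore \cite{Ore})} $\sigma_2\ge n$.
\item {\upshape (Chv\'atal and Erd\H{o}s \cite{CE})} $\alpha\le\kappa$.
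\item {\upshape (Bauer, Broersma, Veldman and Li \cite{BBVL})}
$\kappa\ge 2$ and $\sigma_3\ge n+\kappa$.
\item {\upshape (Ota \cite{Ota})}
$\kappa\ge 2$ and $\sigma_{l+1}\ge n+l(l-1)$ for every $l\ge\kappa$.
\item {\upshape (Li \cite{Li})}
$\sigma_{k+1}\ge n+(k-1)(\alpha-1)$ for some $k$ with $1\le k\le\kappa$.
\end{enumerate}
\end{thm}

Ozeki and Yamashita \cite{OY} conjectured the next statement,
which contains (iii) and, in view of (ii), strengthens (v).

\begin{thm}[Chiba, Furuya, Ozeki, Tsugaki and Yamashita \cite{CFOTY}]
\label{main}
For every integer $k\ge 1$, a $k$-connected graph of order $n\ge 3$
satisfying
\begin{equation}\label{hyp}
\sigma_{k+1}\ge n+\kappa+(k-2)(\alpha-1)
\end{equation}
is Hamiltonian.
\end{thm}

(The assumption $n\ge3$ only excludes $K_1$ and $K_2$.)
The purpose of this paper is to give a short proof of Theorem \ref{main}.
It relies on no earlier result on Hamiltonian cycles.

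\subsection{Sharpness of Theorem \ref{main}}

The bound (\ref{hyp}) cannot be lowered, as a special case of the examples
in \cite{CFOTY} shows.
Let $k\le\kappa<p$, and delete from $K_{p,p+1}$ all but $\kappa$ of the
edges at one vertex of the larger side.
The resulting graph is non-Hamiltonian and has connectivity $\kappa$.
Moreover, $n=2p+1$ and $\alpha=p+1$, so that
$\sigma_{k+1}=\kappa+kp=n+\kappa+(k-2)(\alpha-1)-1$.

\subsection{Comparing our proof to earlier proofs}

The only earlier proof of Theorem \ref{main} that we know of is that of
\cite{CFOTY}; we refer to its arXiv version.
It quotes the cases $k=1,2,3$ from Fraisse and Jung \cite{FJ},
from \cite{BBVL} and from \cite{OY}, respectively.
(A short proof for $k=2$ was given by Wei \cite{Wei}.)
For $k\ge4$, it analyzes a longest cycle through eleven claims and several
levels of cases.

We keep the starting point of that proof.
Insertible vertices go back to Ainouche \cite{Ainouche}, and
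the idea of calling a vertex insertible when it has many neighbors ahead
of it on the cycle is taken from \cite{CFOTY}.
Our Lemmas \ref{insert} and \ref{cross} are reduced forms of Lemmas 1--3
there, and the estimates in the proof of our Lemma \ref{sum} correspond to
the inequalities (1), (2) and (4) there.
Comparing degrees across a minimum cut is also an old device
\cite{BBVL,CFOTY}.
The rerouting in Lemma \ref{tight} is related to Claim 9 of \cite{CFOTY}
and to Woodall's hopping lemma \cite{Woodall}.

The simplification comes from two changes.
First, we maximize the number $m$ of attachments of an outside component
over all cycles with inclusion-maximal vertex set.
Any vertex with more than $m$ neighbors on a cycle can then be absorbed,
directly by this choice.
Hence one kind of insertion suffices, and the degree estimates hold with
$m$ in place of $\alpha-1$.
(Related extremal choices occur in \cite{CFOTY}, where the number of
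neighbors of an outside vertex is maximized over longest cycles, and in the
work of Cheng and Zhang \cite{CZ}, where the size of a fan is maximized.)

Second, before looking at a minimum cut, we use an averaging argument to
find many independent vertices of degree at most $m$.
The cut bounds their number from above, and the two bounds force
$m=\alpha-1$. One further count settles this extremal case.
In particular, we need neither the three-vertex degree estimate of
\cite{CFOTY}, with its auxiliary sets, nor the final case analysis.

\section{Notation and lemmas}

We identify a subgraph with its vertex set when convenient.
For a subgraph or vertex set $R$, put $N_R(x)=N(x)\cap R$ and
$d_R(x)=|N_R(x)|$.
Let $C$ be an oriented cycle.
The vertices just after and just before $v\in C$ are $v^+$ and $v^-$, and
the same notation is applied to sets elementwise.
The path that follows $C$ forward from $a$ to $b$ is $C[a,b]$, and the same
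path traversed from $b$ to $a$ is $\rC[b,a]$.
A round bracket indicates that the corresponding end is omitted.
A \textit{$C$-path} is a path with at least one edge that meets $C$ exactly
in its ends.
We describe a cycle by listing disjoint paths in cyclic order, the last
vertex of each being adjacent to the first vertex of the next.

Our first lemma contains all that we need about a minimum cut.

\begin{lem}\label{cut}
Let $G$ be a connected graph with $n\ge3$, and let $X$ be an independent
set with $|X|>\kappa$.
Then there are a partition $V(G)=A\cup S\cup B$ and a vertex $y\in B$ such
that $|S|=\kappa$, no edge joins $A$ and $B$, $X\cap A\ne\emptyset$, and
the following hold.
\begin{enumerate}[{\upshape (i)}]
\item Either $y\in X$ or $X\subseteq A\cup S$.
\item $d(x)+d(y)\le n+\kappa-|X|$ for every $x\in X\cap A$.
\end{enumerate}
\end{lem}

\begin{proof}
As $|X|\ge2$, the graph is not complete, so it has a cut set $S$ of size
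$\kappa$.
Let $A$ be a component of $G-S$ that meets $X$, and let $B$ be the union of
the other components.
Choose $y\in B$, in $X$ if possible. This gives (i).
In both alternatives of (i) we have $N(y)\subseteq (B\sm X)\cup S$.
Since $N(x)\subseteq (A\cup S)\sm X$ for $x\in X\cap A$, we obtain (ii).
\end{proof}

For the remainder of this section, $G$ is a $2$-connected non-Hamiltonian
graph.
Call a cycle \textit{maximal} if its vertex set is not a proper subset of
the vertex set of another cycle.
Choose a maximal cycle $C$ and a component $H$ of $G-C$ so that the set $U$
of vertices of $C$ having a neighbor in $H$ is as large as possible,
and put $m=|U|$.
By this choice,
\begin{equation}\label{choice}
d_{C'}(v)\le m
\quad\text{for every maximal cycle $C'$ and every vertex $v\notin C'$.}
\end{equation}

Orient $C$ and list $U$ as $u_1,\dots,u_m$ in cyclic order, with
$u_{m+1}=u_1$. Since $G$ is $2$-connected, $m\ge2$.
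For $u_i\ne u_j$, let $P_{i,j}$ be a path in $H$ from a neighbor of $u_i$
to a neighbor of $u_j$.
We call $I_i=C(u_i,u_{i+1})$, $1\le i\le m$, the \textit{segments} of $C$.
No vertex of a segment has a neighbor in $H$.
A vertex $v\in I_i$ is \textit{insertible} if it has more than $m$
neighbors in $C(v,u_i]$.

\begin{lem}\label{insert}
Let $Q$ be a set of insertible vertices such that no edge joins two
vertices of $Q$ lying in different segments.
Then no cycle contains both $V(C)\sm Q$ and a vertex of $H$.
\end{lem}

\begin{proof}
Otherwise some maximal cycle $C'$ contains $V(C)\sm Q$ and a vertex of $H$.
Since $C$ is maximal, $C'$ misses a vertex of $Q$, say in $I_i$.
Let $v$ be the last vertex of $I_i$ not on $C'$; then $v\in Q$.
Consider a neighbor of $v$ in $C(v,u_i]$.
If it lies in $I_i$, then it is on $C'$ by the choice of $v$.
If not, then it is outside $Q$, and so it is again on $C'$.
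Thus $d_{C'}(v)>m$, contrary to (\ref{choice}).
\end{proof}

Every segment $I_i$ contains a vertex that is not insertible, since
otherwise the cycle $C[u_{i+1},u_i]\,P_{i,i+1}$ would contradict
Lemma \ref{insert} with $Q=I_i$.
Let $x_i$ be the first such vertex of $I_i$, and put $D_i=C(u_i,x_i)$.
Fix any $x_0\in H$, and let
$$X=\{x_0,x_1,\dots,x_m\}.$$

\begin{lem}\label{cross}
For distinct $i,j\in\{1,\dots,m\}$, the following hold.
\begin{enumerate}[{\upshape (i)}]
\item No $C$-path has one end in $C(u_i,x_i]$ and the other in
$C(u_j,x_j]$.
\item No vertex $w\in C[x_i,u_j)$ satisfies both $x_iw^+\in E(G)$ and
$x_jw\in E(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose that $R$ is a $C$-path from $v_j\in C(u_j,x_j]$ to
$v_i\in C(u_i,x_i]$, chosen so that $Q=C(u_i,v_i)\cup C(u_j,v_j)$ is
smallest.
Then no edge joins $C(u_i,v_i)$ and $C(u_j,v_j)$.
Also $R$ avoids $H$, because its ends are not in $U$.
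Hence
$$C[v_i,u_j]\;P_{j,i}\;\rC[u_i,v_j]\;R(v_j,v_i)$$
is a cycle that meets $H$ and contains $V(C)\sm Q$, contrary to
Lemma \ref{insert}.

(ii) If $w$ is such a vertex, then the cycle
$$C[w^+,u_j]\;P_{j,i}\;\rC[u_i,x_j]\;\rC[w,x_i]$$
meets $H$ and contains $V(C)\sm(D_i\cup D_j)$.
By (i), no edge joins $D_i$ and $D_j$, so this too contradicts
Lemma \ref{insert}.
\end{proof}

Since no segment has a neighbor in $H$, Lemma \ref{cross} (i) has the
following consequences.
\begin{enumerate}[(a)]
\item Both $X$ and $U^+\cup\{x_0\}$ are independent sets of size $m+1$.
\item The sets $N(x)\sm V(C)$, $x\in X$, are pairwise disjoint, and none of
them contains $x_0$.
\end{enumerate}
As $U$ separates $x_0$ from $x_1$, it follows that
\begin{equation}\label{range}
\kappa\le m\le\alpha-1.
\end{equation}

\begin{lem}\label{sum}
If $J\subseteq X$ and $|J|\ge3$, then
$\sum_{x\in J}\big(d(x)-m\big)\le n-2m-1$.
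\end{lem}

\begin{proof}
Take distinct $x_i,x_j\in J\sm\{x_0\}$, and let $D=D_1\cup\dots\cup D_m$
and $R=C[x_i,u_j]$.
The subsets $N_R(x_i)^-$ and $N_R(x_j)$ of $R$ are disjoint by
Lemma \ref{cross} (ii), and they avoid $D$ by Lemma \ref{cross} (i).
Hence $d_R(x_i)+d_R(x_j)\le|R\sm D|$.
By symmetry, the same inequality holds for $R=C[x_j,u_i]$.
The remaining vertices of $C$ form $D_i\cup D_j$, and each of them is
adjacent to at most one of $x_i$ and $x_j$, by Lemma \ref{cross} (i).
Therefore
$$d_C(x_i)+d_C(x_j)\le|C|-\sum_{h\ne i,j}|D_h|.$$
Every other $x_h\in J$ satisfies $d_C(x_h)\le m+|D_h|$, where
$D_0=\emptyset$.
Indeed, $N_C(x_0)\subseteq U$, and $x_h$ is not insertible for $h\ge1$.
Finally, by (b), at most $n-|C|-1$ edges go from $J$ to $V(G)\sm V(C)$.
Adding these bounds gives $\sum_{x\in J}d(x)\le n-1+(|J|-2)m$, as required.
\end{proof}

The last lemma concerns the case of equality on the right of (\ref{range}).

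\begin{lem}\label{tight}
If $m=\alpha-1$, then the set $T=\{x\in X: N(x)\subseteq U\}$ has at least
$3m-n+2$ elements.
\end{lem}

\begin{proof}
We first show that $N_C(x_j)\subseteq U$ whenever $I_j=\{x_j\}$.
Suppose that such a vertex $x_j$ has a neighbor $w\in V(C)\sm U$.
Then $w\in C(u_{j+1},u_j)$ and $w^+\notin U^+$.
The vertex $w^+$ has a neighbor $u_h^+\in U^+$.
This is clear if $w^+\in U$.
Otherwise it holds because $w^+$ is not adjacent to $x_0$, while
$U^+\cup\{x_0\}$ is a maximum independent set by (a).
Now consider
$$
\begin{cases}
C[u_{j+1},w]\;\rC[x_j,u_h^+]\;C[w^+,u_h]\;P_{h,j+1}
 &\text{if $u_h\in C[w^+,u_j]$,}\\[1mm]
C[w^+,u_j]\;P_{j,h}\;\rC[u_h,x_j]\;\rC[w,u_h^+]
 &\text{if $u_h\in C[u_{j+1},w)$.}
\end{cases}
$$
This is a cycle that contains $V(C)$ and meets $H$, contrary to the
maximality of $C$.

Next we assign to each $x\in X\sm T$ a vertex outside $X\cup U$.
If $x$ has a neighbor outside $C$, we assign such a neighbor.
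If not, then $N_C(x)\not\subseteq U$.
In this case $x=x_j$ for some $j\ge1$, and by the first paragraph we can
assign a vertex of $I_j\sm\{x_j\}$.
By (b), the assigned vertices are distinct and lie outside $X\cup U$.
Hence $m+1-|T|\le n-(2m+1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $G$ satisfies the hypotheses but is not Hamiltonian.
Then $\alpha>\kappa$.
For $\kappa\ge2$ this follows from (\ref{range}), and for $\kappa=1$ it
holds because $G$ is not complete.
Applying Lemma \ref{cut} to a maximum independent set, we get
$\sigma_2\le n+\kappa-\alpha$.
This contradicts (\ref{hyp}) when $k=1$.

Thus $k\ge2$, and we may take $C$, $U$, $m$ and $X$ as in Section 2.
By (\ref{range}), we have $|X|=m+1>\kappa\ge k$.
Put
$$L=\{x\in X: d(x)\le m\}.$$

\begin{Claim}\label{many}
$|L|\ge\kappa+2+(k-2)(\alpha-1-m)$. In particular, $|L|\ge k+2$.
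\end{Claim}

\begin{proof}
Let $K$ consist of $k+1$ vertices of $X$ with the smallest degrees, so that
$K\subseteq L$ or $L\subseteq K$.
Apply Lemma \ref{sum} to $J=K\cup(X\sm L)$.
The set $J\sm K$ has $m+1-|K\cup L|$ vertices, each of degree at least
$m+1$. Hence
$$\sigma_{k+1}-(k+1)m+\big(m+1-|K\cup L|\big)\le n-2m-1.$$
Together with (\ref{hyp}) and (\ref{range}), this yields
$$|K\cup L|\ge\kappa+2+(k-2)(\alpha-1-m)\ge k+2.$$
So $L\not\subseteq K$, and therefore $K\cup L=L$.
\end{proof}

Let $A$, $S$, $B$ and $y$ be given by Lemma \ref{cut} for the set $X$.

\begin{Claim}\label{few}
For each $x\in X\cap A$, at most $k-2$ vertices of $L\sm\{x,y\}$ are
non-adjacent to $y$.
\end{Claim}

\begin{proof}
Otherwise $x$, $y$ and $k-1$ such vertices form an independent set.
By Lemma \ref{cut} (ii), its degree sum is at most
$$n+\kappa-(m+1)+(k-1)m=n+\kappa+(k-2)m-1.$$
Since $m\le\alpha-1$, this contradicts (\ref{hyp}).
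\end{proof}

\begin{Claim}\label{extremal}
$X\subseteq A\cup S$, $|L\cap A|\le k-1$ and $m=\alpha-1$.
\end{Claim}

\begin{proof}
Since $X\cap A\ne\emptyset$ and $|L|\ge k+2$, Claim \ref{few} shows that
$y$ has a neighbor in $L$.
Hence $y\notin X$, and Lemma \ref{cut} (i) gives $X\subseteq A\cup S$.
No vertex of $A$ is adjacent to $y$, so Claim \ref{few}, applied to a
vertex of $L\cap A$ if there is one, gives $|L\cap A|\le k-1$.
Consequently $|L|\le\kappa+k-1$.
Comparing this with Claim \ref{many}, we obtain
$(k-2)(\alpha-1-m)<k-2$.
Thus the non-negative integer $\alpha-1-m$ is zero.
\end{proof}

By Claim \ref{extremal}, the hypothesis (\ref{hyp}) now reads
\begin{equation}\label{hyp2}
\sigma_{k+1}\ge n+\kappa+(k-2)m.
\end{equation}
As $|L|\ge k+1$, we also have $\sigma_{k+1}\le(k+1)m$, and so
$3m-n\ge\kappa$.
Let $T\subseteq L$ be the set in Lemma \ref{tight}.
Then $|T|\ge3m-n+2\ge k+2$, and since $T\subseteq A\cup S$,
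$$|T\cap A|\ge3m-n+2-\kappa.$$
By Claim \ref{few}, the vertex $y$ has a neighbor in $T$, and hence
$y\in U$.
It follows that each vertex of $T\cap A$ has all its neighbors in
$U\sm\{y\}$, and thus has degree at most $m-1$.
Since $|T\cap A|\le|L\cap A|\le k-1$, we can extend $T\cap A$ to a set of
$k+1$ vertices of $L$. This set shows that
$$\sigma_{k+1}\le(k+1)m-|T\cap A|\le n+\kappa+(k-2)m-2,$$
contrary to (\ref{hyp2}).
\end{proof}

\end{document}
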